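\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
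\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\begin{document}

\title[The Morse complex of a quiver with relations]{The Morse complex of a quiver with relations via Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Nakajima quiver variety is the symplectic quotient of the singular zero set $Z$ of a complex moment map. We compute the Morse complex of the norm square of the real moment map on $Z$ itself. For any framed quiver with homogeneous relations, the Morse filtration is modelled by a semi-simplicial variety built from Hecke correspondences. For every Nakajima quiver this identifies the Morse spectral sequence, with all its differentials and the cup product by global classes, with that of an explicit double complex. Its terms come from the cohomology of smooth Hecke correspondences and its differentials are convolution operators.

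We also decide whether this Morse function is equivariantly perfect. It is perfect for all dimension vectors exactly when every component of the graph has type $A_1$ or $A_2$. In general there are arbitrarily long differentials, and the Morse groups contain torsion of every order. In place of the Atiyah--Bott recursion we obtain a recursion for the Betti numbers of all the quiver varieties and Hecke correspondences in the complex.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the cohomology of symplectic quotients comes from one fact, due to Atiyah and Bott \cite{AB83} and Kirwan \cite{Kirwan}: the norm square of the moment map is equivariantly perfect. The first page of its Morse spectral sequence is given by the Thom isomorphism and every differential vanishes. This gives generators for the cohomology of the quotient and a recursion for its Betti numbers.

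A hyperk\"ahler quotient is the symplectic quotient of the zero set $Z$ of the complex moment map, and one would like to use the same method on $Z$. The difficulty is that $Z$ is singular, so the Morse index jumps along a critical set and there is no Thom isomorphism. Daskalopoulos, Weitsman, Wentworth and Wilkin \cite{DWWW} overcame this for rank two Higgs bundles, and found that the stratification is perfect when the determinant is not fixed. Harada and Wilkin \cite{HW} proposed to carry the method over to Nakajima quiver varieties. Wilkin has since proved the main theorem of Morse theory on $Z$ \cite{W19} and related the flow lines between adjacent critical sets to the Hecke correspondence \cite{W17}. In \cite{W23} he obtains Nakajima's convolution from the cup product between adjacent critical sets of a smooth ambient space, followed by restriction to $Z$.

This leaves open the Morse complex of $Z$ itself. One wants to know its terms, its differentials (cf.\ \cite[Sec.~4.4]{W23}), and above all whether the differentials vanish. In this paper we answer these questions for Nakajima's stability parameter.

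Fix a dimension vector $v$ and let $G=G_v$ be the complex gauge group. The critical sets are indexed by dimension vectors $u\le v$, and the one indexed by $u$ has the equivariant cohomology of $\cM(u)\times BG_{v-u}$, where $\cM(u)$ is the quiver variety. Let $Z_j$ be the union of the Morse strata with $|v-u|\le j$. The \emph{Morse spectral sequence} is that of the filtration $Z_0\subset Z_1\subset\cdots$ in $G$-equivariant cohomology.

\begin{definition}[cf.\ Definitions \ref{def:hecke} and \ref{def:complex}]
For $u\le u'$, the \emph{Hecke correspondence} $\cB(u,u')$ consists of a point of $\cM(u')$ together with a subrepresentation of dimension $u$ which contains the image of every arrow. The \emph{Hecke complex} is
\[
\cC=\bigoplus_{u\le u'\le v}\cC^{u,u'},\qquad \cC^{u,u'}=H^*(\cB(u,u');\C)\otimes H^*(BG_{v-u'};\C).
\]
Its differential is $\delta=\delta^-+\delta^+$, where $\delta^-$ lowers $u$ and $\delta^+$ raises $u'$. Each is a signed sum of convolution operators, given by pullback to a projective bundle followed by pushforward.
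\end{definition}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
Consider any Nakajima quiver, with loops and multiple edges allowed, and any dimension and framing vectors. For all $l\le j$ there are isomorphisms
\[
H_G^*(Z_j,Z_l;\C)\cong H^*\Big(\bigoplus_{l<|v-u|\le j}\cC^{u,u'},\ \delta\Big),
\]
compatible with the exact sequences of triples and with cup product by $H_G^*(Z)$. Hence the Morse spectral sequence is the spectral sequence of the Hecke complex. Its first page is the cohomology of $\delta^+$ and its first differential is induced by $\delta^-$.
\end{theorem}

This is deduced from Theorem \ref{thm:model}, which holds with integer coefficients for \emph{any} framed quiver with homogeneous relations and needs no smoothness or transversality.

The question of perfection has a negative answer for almost every graph. We call the summands of the first page the \emph{Morse groups}.

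\begin{theorem}[Theorems \ref{thm:long}, \ref{thm:perfect} and \ref{thm:torsion}]\label{thm:intro-perfect}
\leavevmode
\begin{enumerate}
\item The Morse stratification of $Z$ is equivariantly perfect for all $v$ and all framings $w$ if and only if every component of the graph has type $A_1$ or $A_2$. If $i_1,i_2,i_3$ are the vertices of a path of length two without backtracking, then it is imperfect for all $v\ge 2e_{i_1}+e_{i_2}+2e_{i_3}$ and all $w\ge e_{i_1}+e_{i_3}$.
\item Nonzero differentials of arbitrarily large length occur in type $A$.
\item The reduced integral cohomology of any finite simplicial complex is, up to a shift, a direct summand of a Morse group of some Nakajima quiver without loops.
\end{enumerate}
\end{theorem}

For example, perfection fails for the ADHM quiver in every charge at least five and every rank at least two.

\begin{remark}
McGerty and Nevins \cite{MN} proved by other means that $H_G^*(Z)\to H_G^*(Z_0)$ is surjective. We show that the map to $H_G^*(Z_1)$ need not be, so their theorem cannot be proved one stratum at a time in ordinary cohomology. Borel--Moore homology behaves differently: there the stratification is perfect, by work of Halpern-Leistner \cite{HL} and Davison \cite{Davison}. The convolution theorem of \cite{W23} is proved on the smooth ambient space, so it is not affected by Theorem \ref{thm:intro-perfect}.
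\end{remark}

Although the Atiyah--Bott recursion is not available, the Hecke complex still leads to the Betti numbers. It is a resolution of $H^*(BG)$ (Corollary \ref{cor:resolution}), and $\delta^-$ is exact for each $u'\ne0$ (Proposition \ref{prop:rows}). Theorem \ref{thm:recursion} then determines the Poincar\'e polynomials of all the $\cM(u)$ and $\cB(u,u')$, and so the dimension of every term of the complex. Those of $\cM(u)$ were found by Hausel \cite{Hausel} using an arithmetic Fourier transform. We do not obtain a closed formula for the Betti numbers of the Morse groups themselves.

\begin{remark}
The model of Theorem \ref{thm:model} is in the spirit of the flow category of Cohen, Jones and Segal \cite{CJS}. The main tools are Braden's hyperbolic localisation \cite{Braden} and Deligne's theory of weights \cite{Deligne}. We claim no novelty for the smoothness of $\cB(u,u')$. Correspondences of this kind were studied by Nakajima \cite{N01} when $u'-u$ is supported at one vertex, by Nakajima and Yoshioka \cite{NY} for sheaves on surfaces, and by Gonz\'alez, Gorsky and Simental \cite{GGS} for general quivers.
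\end{remark}

{\bf Organisation of the paper.} Section \ref{sec:background} fixes notation and states the sheaf-theoretic facts that we use. Section \ref{sec:model} constructs the model for the Morse filtration, and Section \ref{sec:convolution} reduces it to the Hecke complex. Section \ref{sec:betti} computes the Betti numbers, and Section \ref{sec:perfection} proves Theorem \ref{thm:intro-perfect}.

\section{Background}\label{sec:background}

\subsection{The Morse stratification for a framed quiver}

Let $Q$ be a finite quiver with vertex set $\cI\sqcup\{\infty\}$ and no loops at $\infty$. Fix a finite set of \emph{homogeneous relations}, each a linear combination of paths with the same head, the same tail and the same positive length. Dimension vectors lie in $\Z_{\ge0}^{\cI}$. They are ordered componentwise, the standard basis is $(e_i)$, and $|v|=\sum v_i$.

Let $V=\bigoplus_{i\in\cI}V_i$ have dimension $v$ and put $V_\infty=\C$. All subspaces of $V$, and all maps between them, are $\cI$-graded. Let $\Rep(Q,v)$ be the space of representations on $V\oplus V_\infty$, and let $Z=Z(v)$ be the subvariety where the relations hold. The group $G=G_v=\prod_{i\in\cI}\GL(V_i)$ acts on $Z$. Since $Z$ is a cone, $H_G^*(Z)=H^*(BG)$.

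A representation $z$ determines two subspaces of $V$.
\begin{itemize}
\item $I(z)$ is the sum of the images of the arrows with head in $\cI$.
\item $N(z)$ is the largest subrepresentation contained in $V$, or equivalently the common kernel of all paths ending at $\infty$.
\end{itemize}
We call $z$ \emph{stable} if $N(z)=0$. If $U\oplus V_\infty$ is a subrepresentation, written $z|_U$, then $N(z|_U)=N(z)\cap U$.

By \cite{King}, the stable locus of $Z(u)$ is a principal $G_u$-bundle over a variety $\cM(u)$, which is projective over the affine quotient $\cM_0(u)$. Scaling all the arrows contracts $\cM_0(u)$ to a point. The fibre over this point is the projective variety $\cL(u)\subset\cM(u)$.

\begin{lemma}\label{lem:core}
Let $x\in\cL(u)$ be a representation on $U\oplus V_\infty$. Then the arrows leaving $\infty$ vanish, and $I(x)\neq U$ unless $u=0$.
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion there is a $\Z$-grading of $U$, with $V_\infty$ in degree zero, such that every arrow is a sum of maps of positive degree. Then $U_{>0}\subset N(x)=0$, which gives the first claim. The part of $U$ of lowest degree is not contained in $I(x)$.
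\end{proof}

Let $\mu$ be the real moment map, and let $\alpha$ be the parameter with $\alpha_i=1$ for $i\in\cI$ and $\alpha_\infty=-|v|$. The Morse strata of $\|\mu-\alpha\|^2$ on $Z$ are the Harder--Narasimhan strata \cite{HW}. For this parameter they are
\[
S_u=\{z\in Z : \dim V/N(z)=u\},\qquad 0\le u\le v,
\]
and the critical value on $S_u$ is an increasing function of $|v-u|$; see \cite[Sec.~2.4]{W23}. This description is all that we use about the flow. (The group in \cite{W23} has an extra circle which acts trivially.)

A set $A$ of dimension vectors $u\le v$ is an \emph{upper set} if $u\in A$ and $u\le u'\le v$ imply $u'\in A$. By semicontinuity $Z_A=\bigcup_{u\in A}S_u$ is then open. The set $Z_j$ corresponds to $A=\{u:|v-u|\le j\}$. If $u$ is minimal in $A$, then the \emph{Morse group}
\[
\cH_u=H_G^*(Z_A,Z_{A\setminus\{u\}})
\]
is independent of $A$ by excision, and $H_G^*(Z_j,Z_{j-1})=\bigoplus_{|v-u|=j}\cH_u$. The stratification is \emph{perfect} if all differentials in the Morse spectral sequence vanish over $\C$. Equivalently, every map $H_G^*(Z;\C)\to H_G^*(Z_j;\C)$ is surjective.

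\subsection{Hecke correspondences}

\begin{definition}\label{def:hecke}
Let $\bu=(u_0<\dots<u_n)$ be a chain of dimension vectors and let $U_n$ have dimension $u_n$. Then $\cB(\bu)$ is the quotient by $G_{u_n}$ of
\[
\{(x,\,U_0\subset\dots\subset U_n) : x\in Z(u_n)\text{ stable},\ \dim U_a=u_a,\ I(x)\subset U_0\}.
\]
We also put $\cB(u,u)=\cB(u)=\cM(u)$.
\end{definition}

The variety $\cB(\bu)$ is projective over $\cM(u_n)$, and $x\mapsto x|_{U_a}$ maps it to each $\cM(u_a)$. On $\cB(u,u')$ the quotient $U_n/U_0$ defines a graded vector bundle $\cK=\bigoplus\cK_i$ of rank $u'-u$. For a longer chain from $u$ to $u'$, the variety $\cB(\bu)$ is a bundle of partial flags in $\cK$. By \cite{W17}, the points of $\cB(u,u')$ give flow lines from the critical point $x|_{U_0}\oplus0$ down to the critical point $x\oplus0$. This motivates the construction below, but is not needed in the proofs.

\subsection{Three facts about constructible sheaves}

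Coefficients are integral until Section \ref{sec:convolution}. An equivariant map which is an isomorphism in ordinary cohomology is also an isomorphism in equivariant cohomology, and we use this without comment. For the next two statements with integer coefficients, see \cite[Sec.~2.10]{Achar}.

\begin{lemma}\label{lem:contract}
Let $\C^*$ act on $X\times\C^N$, trivially on the variety $X$ and with positive weights on $\C^N$. For any equivariant constructible complex, restriction to $X\times\{0\}$ is an isomorphism in cohomology.
\end{lemma}

In particular, if $M\to\C^N$ is proper and equivariant, then $M$ has the same cohomology as its central fibre. If $M$ is also smooth, then it follows that $H^m(M)$ is pure of weight $m$.

\begin{theorem}[{\cite[Thm.~1]{Braden}}]\label{thm:braden}
Let $\Sigma=\Sigma^0\oplus\Sigma^+\oplus\Sigma^-$ be a representation of $\C^*$, split by the sign of the weights, with inclusions $f_\pm:\Sigma^0\to\Sigma^0\oplus\Sigma^\pm$ and $g_\pm:\Sigma^0\oplus\Sigma^\pm\to\Sigma$. For any equivariant constructible complex $\cF$ on $\Sigma$, the base change map $f_+^*g_+^!\cF\to f_-^!g_-^*\cF$ is an isomorphism.
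\end{theorem}

A \emph{semi-simplicial variety} $X_\bullet$ has face maps but no degeneracies. Ours are empty in large degrees, and we write $|X_\bullet|$ for the geometric realisation. The third fact is a standard form of smooth descent.

\begin{lemma}\label{lem:descent}
Let $p:X_\bullet\to B$ be an augmented semi-simplicial variety with every $p_n$ smooth. If the realisation of every fibre $X_{\bullet,b}$ has the homology of a point, then $H^*(B)\to H^*(|X_\bullet|)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\cF$ be the cone of $\Z_B\to Rp_*\Z$, and let $i_b$ be the inclusion of a point. The functor $i_b^!$ commutes with direct images and with smooth pullback, so $i_b^!Rp_{n*}\Z=R\Gamma(X_{n,b},p_n^*i_b^!\Z)$, naturally in $n$. Hence $i_b^!\cF$ is the reduced cohomology of $|X_{\bullet,b}|$ with coefficients in the complex $i_b^!\Z$, which is zero. A constructible complex whose costalks all vanish is zero.
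\end{proof}

\section{A model for the Morse filtration}\label{sec:model}

In this section the homogeneous relations are arbitrary.

\subsection{Construction of the model}

For a chain $\bu=(u_0<\dots<u_n)$ with $u_n\le v$, define the $G$-variety
\[
Y(\bu)=\{(z,\,U_0\subset\dots\subset U_n\subset V) : z\in Z,\ \dim U_a=u_a,\ I(z)\subset U_0,\ N(z)\cap U_n=0\}.
\]
For an upper set $A$, let $Y_n(A)$ be the disjoint union of the $Y(\bu)$ over all chains of $n+1$ elements of $A$. The maps $\partial_a$ which forget $U_a$ make $Y_\bullet(A)$ a semi-simplicial variety. Since $\dim V/N(z)\ge u_n$, forgetting the whole flag gives an augmentation $Y_\bullet(A)\to Z_A$.

\begin{lemma}\label{lem:terms}
The map $Y(\bu)\to\cB(\bu)$ which restricts $z$ to $U_n$, together with the Chern classes of $V/U_n$, induces an isomorphism
\[
H^*(\cB(\bu))\otimes H^*(BG_{v-u_n})\cong H_G^*(Y(\bu)).
\]
\end{lemma}

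\begin{proof}
Fix $V=U_n\oplus D$ and let $Y'$ be the part of $Y(\bu)$ with this $U_n$. Then $H_G^*(Y(\bu))=H_L^*(Y')$ for $L=\GL(U_n)\times\GL(D)$. No arrow has a component with values in $D$. Scaling to zero the components defined on $D$ therefore retracts $Y'$ equivariantly onto the locus where $z=x\oplus0$. On this locus $\GL(D)$ acts trivially, and $\GL(U_n)$ acts freely with quotient $\cB(\bu)$.
\end{proof}

\subsection{Localising around a critical set}

Let $u$ be minimal in $A$, and put $A'=A\setminus\{u\}$ and $d=v-u$. The preimage of $Z_{A'}$ in $Y(u)$ is
\[
Y^\circ(u)=\{(z,U)\in Y(u) : U+N(z)\neq V\}.
\]
Fix $V=U\oplus D$ with $\dim U=u$, and write a representation in blocks as $z=(x,y,\xi,\eta)$. Here $x$ acts on $U\oplus V_\infty$, $y$ acts on $D$, $\xi$ maps $D$ to $U\oplus V_\infty$, and $\eta$ maps $U\oplus V_\infty$ to $D$. An element $\psi\in\Hom(D,U)$ gives $1+\psi\in G$. When $\eta=0$ it acts by
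\begin{equation}\label{eqn:translate}
\xi\mapsto\xi+\psi y-x\psi .
\end{equation}
If $x$ is stable then $\psi\mapsto\psi y-x\psi$ is injective, because $\psi y=x\psi$ forces $\im\psi\subset N(x)$.

Let $Z'$ be the cone of all $y$ which satisfy the relations. Take the quotient of $\{z\in Z:\eta=0,\ x\text{ stable}\}$ by \eqref{eqn:translate} and by $\GL(U)$. The result is a closed cone $\widetilde\cW$ in a vector bundle over $\cM(u)\times Z'$. Let $\cW_u$ be its restriction to $\cL(u)\times\{0\}$. This is the part of the negative slice of \cite{W17} which lies over $\cL(u)$.

The next statement is a form of the main theorem of Morse theory (cf.\ \cite{W19} and \cite[Sec.~2.5]{W23}). We prove it directly because we need the isomorphism to be induced by the augmentation.

\begin{proposition}\label{prop:local}
The map $\cH_u=H_G^*(Z_A,Z_{A'})\to H_G^*(Y(u),Y^\circ(u))$ is an isomorphism, and
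\begin{equation}\label{eqn:slice}
\cH_u\cong H_{G_d}^*(\cW_u,\cW_u\setminus\cL(u)).
\end{equation}
\end{proposition}

\begin{proof}
Let $\widetilde Y\supset Y(u)$ be the variety of pairs $(z,U')$ such that $z\in Z$ and $z|_{U'}$ is a stable subrepresentation of dimension $u$. Let $p:\widetilde Y\to Z_A$ be the projection and put $\widetilde S=p^{-1}(S_u)$. Write $s:S_u\to Z_A$ and $\tilde s:\widetilde S\to\widetilde Y$ for the closed inclusions. The map $\cH_u\to H_G^*(\widetilde Y,\widetilde Y\setminus\widetilde S)$ is the composite
\begin{equation}\label{eqn:two-maps}
H_G^*(S_u,s^!\Z)\longrightarrow H_G^*(\widetilde S,p^*s^!\Z)\longrightarrow H_G^*(\widetilde S,\tilde s^!\Z).
\end{equation}

\emph{Step 1: the first map in \eqref{eqn:two-maps}.} Put
\[
\Omega^+=\{z\in Z:\xi=0,\ x\text{ stable}\},\qquad \Omega^0=\Omega^+\cap\{\eta=0\}.
\]
Then $\Omega^+$ is the locus where $N(z)=D$. Hence $S_u=G\times_P\Omega^+$, where $P$ is the stabiliser of $D$. Also $\widetilde S=G\times_L\Omega^0$, where $L=\GL(U)\times\GL(D)$. The first map is therefore restriction from $\Omega^+$ to $\Omega^0$ in $L$-equivariant cohomology. The scalars in $\GL(D)$ act on $\eta$ with weight one, so this is an isomorphism by Lemma \ref{lem:contract}.

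\emph{Step 2: the second map in \eqref{eqn:two-maps}.} We show that $p^*s^!\Z\to\tilde s^!\Z$ is an isomorphism on stalks. By equivariance it is enough to work at $(z_0,U)$ with $z_0=(x_0,y_0,0,0)\in\Omega^0$. The map on stalks is pullback in the cohomology of the germs of pairs $(\widetilde Y,\widetilde Y\setminus\widetilde S)\to(Z,Z\setminus S_u)$. The action of $\Hom(U,D)$ identifies $\widetilde Y$ locally with $\Hom(U,D)\times(Z\cap\{\eta=0\})$, so we may replace $\widetilde Y$ by $Z\cap\{\eta=0\}$.

Choose a linear complement $\Xi$ to the image of $\psi\mapsto\psi y_0-x_0\psi$, and let $\Sigma\subset\Rep(Q,v)$ be the subspace where $\xi\in\Xi$. The map
\[
\Hom(D,U)\times\Sigma\to\Rep(Q,v),\qquad(\psi,z)\mapsto(1+\psi)\cdot z,
\]
is a local isomorphism at $(0,z_0)$. In these coordinates $Z$, $Z\cap\{\eta=0\}$ and $S_u$ are the products of $\Hom(D,U)$ with
\[
Z\cap\Sigma,\qquad Z\cap\Sigma\cap\{\eta=0\},\qquad Z\cap\Sigma\cap\{\xi=0\}.
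\]
For the first two sets this follows from their invariance under $1+\psi$. For the third, if $z\in S_u$ is near $z_0$ then $N(z)=(1+\psi)D$ for a small $\psi$, and so $(1-\psi)\cdot z$ is a point of $\Omega^+\subset\Sigma$ near $z_0$.

The scalars in $\GL(D)$ act on $\Sigma$ with weights $0,0,-1,1$ on $x,y,\xi,\eta$. After cancelling the factor $\Hom(D,U)$, our map is the stalk at $z_0$ of the map in Theorem \ref{thm:braden} for $\cF=\Z_{Z\cap\Sigma}$. It is therefore an isomorphism.

\emph{Step 3: restriction to $y=0$.} By \eqref{eqn:translate}, the subset $\widetilde S$ corresponds to the zero section of $\widetilde\cW$. Thus
\[
H_G^*(\widetilde Y,\widetilde Y\setminus\widetilde S)=H_{G_d}^*(\widetilde\cW,\widetilde\cW\setminus0),
\]
and $Y(u)$ corresponds to the locus $y=0$. Both the zero section and the projectivisation of $\widetilde\cW$ are projective over the cone $\cM_0(u)\times Z'$, equivariantly for the scaling of all arrows. By Lemma \ref{lem:contract}, their cohomology is unchanged on restriction to $\cL(u)\times\{0\}$. The Gysin sequence gives the same conclusion for $\widetilde\cW\setminus0$, and the five lemma gives it for the pair. This proves \eqref{eqn:slice}. The same argument applies to the locus $y=0$, which has the same central fibre, so restriction from $\widetilde Y$ to $Y(u)$ is also an isomorphism on pairs.
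\end{proof}

\subsection{The link of a critical set}

Let $Y^+_n$ be the disjoint union of the $Y(u,u_0,\dots,u_n)$ over all chains $u<u_0<\dots<u_n\le v$. Forgetting any subspace other than the first makes $Y_\bullet^+$ a semi-simplicial variety over $Y^\circ(u)$.

\begin{lemma}\label{lem:link}
The map $H_G^*(Y^\circ(u))\to H_G^*(|Y_\bullet^+|)$ is an isomorphism.
\end{lemma}

\begin{proof}
Stability of $z|_{U_n}$ is an open condition. Hence each $Y(u,u_0,\dots,u_n)$ is open in a flag bundle over $Y^\circ(u)$, and its projection is smooth.

The fibre over $(z,U)$ consists of the chains of nonzero subspaces of $V/U$ which meet the image of $N(z)$ trivially. Project these chains to $F=V/(U+N(z))$. In each degree this makes the fibre a bundle of affine spaces over the variety of chains of nonzero subspaces of $F$, compatibly with the face maps. Since $F\neq0$, the realisation of the latter is a cone with vertex $F$. Now apply Lemma \ref{lem:descent}.
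\end{proof}

\begin{theorem}\label{thm:model}
For any framed quiver with homogeneous relations and any upper sets $A'\subset A$, the augmentation induces an isomorphism
\[
H_G^*(Z_A,Z_{A'};\Z)\cong H_G^*(|Y_\bullet(A)|,|Y_\bullet(A')|;\Z).
\]
\end{theorem}

\begin{proof}
By induction and the five lemma we may assume that $A'=A\setminus\{u\}$ with $u$ minimal. A chain in $A$ which contains $u$ begins with $u$, so $|Y_\bullet(A)|$ is the double mapping cylinder of
\[
Y(u)\longleftarrow|Y_\bullet^+|\longrightarrow|Y_\bullet(A')|.
\]
By excision, the right-hand side of the theorem is the relative cohomology of the map $|Y_\bullet^+|\to Y(u)$. Lemma \ref{lem:link} identifies this with $H_G^*(Y(u),Y^\circ(u))$. The augmentation then becomes the map of Proposition \ref{prop:local}.
\end{proof}

\section{The differentials as convolution operators}\label{sec:convolution}

From now on coefficients are complex unless stated otherwise. Fix a total order on $\cI$.

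\subsection{The Hecke complex}

Let $u\le u'\le v$, put $k=u'-u$, and suppose that $k_i>0$. Let $\pi_i:\mathbb P_i\to\cB(u,u')$ be the bundle of lines in $\cK_i$, and let $\check\pi_i:\check{\mathbb P}_i\to\cB(u,u')$ be the bundle of hyperplanes. There are maps
\begin{align*}
\rho_i&:\mathbb P_i\times BG_{v-u'}\to\cB(u+e_i,u')\times BG_{v-u'},\\
\check\rho_i&:\check{\mathbb P}_i\times BG_{v-u'}\to\cB(u,u'-e_i)\times BG_{v-u'+e_i}.
\end{align*}
The first enlarges the subrepresentation by the line. The second restricts the representation to the preimage of the hyperplane, and adds the quotient line to the universal bundle on $BG_{v-u'}$.

\begin{definition}\label{def:complex}
Put $\cC^{u,u'}=H^*(\cB(u,u'))\otimes H^*(BG_{v-u'})$, and give a class of degree $m$ the total degree $m+\sum k_i^2$. For $c=(c_{u,u'})\in\cC=\bigoplus\cC^{u,u'}$ define $\delta=\delta^-+\delta^+$ by
\begin{align*}
(\delta^-c)_{u,u'}&=\sum_{i:\,k_i>0}(-1)^{\sum_{l<i}k_l}\ \pi_{i*}\rho_i^*\,c_{u+e_i,u'},\\
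(\delta^+c)_{u,u'}&=\sum_{i:\,k_i>0}(-1)^{\sum_{l\le i}k_l}\ \check\pi_{i*}\check\rho_i^*\,c_{u,u'-e_i}.
\end{align*}
The ring $H^*(BG)$ acts on $\cC^{u,u'}$ through the sum of the tautological bundle of $\cM(u')$ and the universal bundle on $BG_{v-u'}$. For upper sets $A'\subset A$, let $\cC(A,A')$ be the subquotient formed by the terms with $u\in A\setminus A'$.
\end{definition}

For example, if $u'=u+e_i$ then $(\delta c)_{u,u'}$ is the difference of the pullbacks of $c_{u',u'}$ and $c_{u,u}$ to the Hecke correspondence joining two adjacent critical sets.

We compare $\cC$ with the complex
\[
\cS^n=\bigoplus_{u_0<\dots<u_n\le v}H_G^*(Y(\bu)),\qquad \partial=\sum_a(-1)^a\partial_a^* ,
\]
whose terms are given by Lemma \ref{lem:terms}. Let $\cS(A,A')$ be the subquotient with $u_0\in A\setminus A'$.

A chain from $u$ to $u'$ is \emph{maximal} if each step $u_a-u_{a-1}$ is a basis vector $e_{i_a}$. Its \emph{sign} is $(-1)^{\#\{a<b\,:\,i_a>i_b\}}$. For every maximal chain, $\cB(\bu)$ is the bundle $F\to\cB(u,u')$ of complete flags in all the $\cK_i$. Define $\varphi:\cS\to\cC$ to be the sign times integration over the fibres of $F$ on maximal chains, and zero on all other chains.

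\begin{lemma}\label{lem:reduce}
The map $\varphi$ is surjective and $H^*(BG)$-linear, and $\varphi\partial=\delta\varphi$. In particular $\delta^2=0$. Each induced map $\cS(A,A')\to\cC(A,A')$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Surjectivity and linearity are properties of fibre integration. Fix $u<u'$ and consider the \emph{inner complex}, formed by the chains from $u$ to $u'$ with differential $\sum_{0<a<n}(-1)^a\partial_a^*$.

Let $H=H^*(F)\otimes H^*(BG_{v-u'})$. The product of symmetric groups $\Gamma=\prod\mathfrak S_{k_i}$ acts on $H$, and the term belonging to a chain is the subspace fixed by the corresponding Young subgroup. Let $O^n$ be the permutation module on ordered partitions of the set $\coprod_i\{1,\dots,k_i\}$ into $n$ nonempty blocks. The $\Gamma$-orbits of these partitions are the chains from $u$ to $u'$, and merging adjacent blocks corresponds to an inner face. Hence the inner complex is $(O^\bullet\otimes H)^\Gamma$.

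Triangulate the cube $[0,1]^{|k|}$ by chains of subsets of the coordinates. Then $O^\bullet$ is the cochain complex of the cube relative to its boundary, so its cohomology is the sign representation in degree $|k|$. The cohomology of the inner complex is therefore the space of anti-invariants in $H$, in degree $|k|$. The class of an element $(h_\bu)$ of this degree is
\[
\sum_{\gamma\in\Gamma}\sgn(\gamma)\,\gamma h=\pm\Delta\int_Fh,\qquad\text{where } h=\sum_\bu\sgn(\bu)\,h_\bu .
\]
Here $\Delta$ is the product of the Vandermonde determinants in the Chern roots of the $\cK_i$, and the equality is the usual formula for pushforward from a flag bundle. Multiplication by $\Delta$ is injective on $\cC^{u,u'}$, since $\int_F\Delta=\pm|\Gamma|$. Thus $\varphi$ kills the inner coboundaries and identifies the cohomology of the inner complex with $\cC^{u,u'}$. For $u=u'$ this is trivially true.

It follows that only $\partial_0$ and $\partial_n$ contribute to $\varphi\partial$. If the first step of a maximal chain is $e_i$, then deleting it changes the sign by $(-1)^{\sum_{l<i}k_l}$. Integrating first over the fibres of $F\to\mathbb P_i$ shows that $\partial_0$ contributes $\delta^-\varphi$. If the last step is $e_i$, then deleting it changes the sign by $(-1)^{\sum_{l>i}k_l}$, and $\partial_n$ carries the further sign $(-1)^{|k|}$. Integrating first over the fibres of $F\to\check{\mathbb P}_i$ shows that $\partial_n$ contributes $\delta^+\varphi$. Therefore $\varphi\partial=\delta\varphi$.

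Finally, filter both complexes by $|u'-u|$. The associated graded complexes are sums of inner complexes and of the spaces $\cC^{u,u'}$ with zero differential. We have shown that $\varphi$ is a quasi-isomorphism between these.
\end{proof}

\subsection{Nakajima quivers}

Take a finite graph with vertex set $\cI$. Its oriented edges $h:\out(h)\to\inn(h)$ come in opposite pairs $h\neq\bar h$, and we choose signs with $\varepsilon(\bar h)=-\varepsilon(h)$. Let $W_i$ have dimension $w_i$. A representation consists of maps $B_h:V_{\out(h)}\to V_{\inn(h)}$, $a_i:W_i\to V_i$ and $b_i:V_i\to W_i$. We regard $a_i$ and $b_i$ as $w_i$ arrows from and to $\infty$. The relations are the components of the complex moment map,
\[
\nu_i=\sum_{\inn(h)=i}\varepsilon(h)B_hB_{\bar h}+a_ib_i .
\]

\begin{lemma}[cf.\ \cite{N01,NY,GGS}]\label{lem:smooth}
For a Nakajima quiver, every $\cB(u,u')$ is smooth.
\end{lemma}

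\begin{proof}
Fix $U\subset U'$ of dimensions $u$ and $u'$. On the vector space of all $x$ with $I(x)\subset U$, the map $\nu$ takes values in $\Hom(U',U)$. Suppose that $x$ is stable and that $\phi\in\Hom(U,U')$ annihilates the image of $d\nu_x$ under the trace pairing. Varying $a$ gives $b\phi=0$, and varying $B_h$ gives $B_{\bar h}\phi=\phi B_{\bar h}$ on $U$. Hence $\im\phi\subset N(x)=0$, so $\nu$ is a submersion at stable points. The variety $\cB(u,u')$ is the quotient of the stable part of its zero set by the free action of the stabiliser of $U$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that every $\cB(u,u')$ is smooth, as is the case for a Nakajima quiver. Then for all upper sets $A'\subset A$ there are isomorphisms of graded $H^*(BG)$-modules
\[
H_G^*(Z_A,Z_{A'})\cong H^*(\cC(A,A'),\delta),
\]
compatible with the exact sequences of triples. The cohomology at the terms with $|u'-u|=n$ corresponds to $\bigoplus_m\Gr^W_{m}H_G^{m+n}(Z_A,Z_{A'})$, where $W$ is the weight filtration.

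In particular $\cH_u\cong H^*(\bigoplus_{u'}\cC^{u,u'},\delta^+)$, and from the first page onwards the Morse spectral sequence is that of $\cC$ filtered by $|v-u|$.
\end{theorem}

\begin{proof}
Each $\cB(\bu)$ is smooth and is projective over the cone $\cM_0(u_n)$. By Lemmas \ref{lem:contract} and \ref{lem:terms}, the group $H_G^m(Y(\bu))$ is pure of weight $m$. Theorem \ref{thm:model} gives a spectral sequence
\[
E_1^{n,m}=\bigoplus_{\substack{u_0<\dots<u_n\\ u_0\in A\setminus A'}}H_G^m(Y(\bu))\ \Longrightarrow\ H_G^{n+m}(Z_A,Z_{A'}),
\]
whose first page is $\cS(A,A')$. The face maps and the augmentation are algebraic, so this is a spectral sequence of mixed Hodge structures \cite[III, Sec.~8.3]{Deligne}. All differentials after the first join terms of different weights, and so they vanish. Therefore
\[
\Gr^W H_G^*(Z_A,Z_{A'})\cong H^*(\cS(A,A'))
\]
as $H^*(BG)$-modules.

These isomorphisms commute with the maps induced by inclusions of pairs. They also commute with the connecting maps. Indeed, $Y_n(A')$ is a union of components of $Y_n(A)$, so the short exact sequence of double complexes for a triple splits in each simplicial degree. On both sides the connecting map is then induced by the off-diagonal part of $\sum(-1)^a\partial_a^*$.

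Deligne's splitting \cite[II, Sec.~1.2]{Deligne} identifies a complexified mixed Hodge structure with its $\Gr^W$, functorially and compatibly with tensor products. We may therefore drop $\Gr^W$. Lemma \ref{lem:reduce} now gives the stated isomorphisms. They form an isomorphism of exact couples, and hence of spectral sequences.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:smooth} also works for the handsaw quivers of \cite{N12}, with $\phi$ lowering the index of the vertex by one. Theorem \ref{thm:main} therefore applies to them as well.
\end{remark}

Since $H_G^*(Z)=H^*(BG)$ is pure, Theorem \ref{thm:main} gives an analogue of the Chang--Skjelbred sequence \cite{CS}.

\begin{corollary}\label{cor:resolution}
For a Nakajima quiver there is an exact sequence
\[
0\to H^*(BG)\to\bigoplus_{u\le v}\cC^{u,u}\xrightarrow{\ \delta\ }\bigoplus_{|u'-u|=1}\cC^{u,u'}\xrightarrow{\ \delta\ }\bigoplus_{|u'-u|=2}\cC^{u,u'}\to\cdots .
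\]
In particular, classes on the critical sets come from a single class on $Z$ if and only if they agree on the Hecke correspondences between adjacent critical sets.
\end{corollary}

\section{Betti numbers of the terms of the complex}\label{sec:betti}

For the rest of the paper the quiver is a Nakajima quiver.

\begin{proposition}\label{prop:rows}
For $u'\neq0$, the sequence
\[
0\to H^*(\cM(u'))\xrightarrow{\delta^-}\bigoplus_{|k|=1}H^*(\cB(u'-k,u'))\xrightarrow{\delta^-}\bigoplus_{|k|=2}H^*(\cB(u'-k,u'))\to\cdots
\]
is exact.
\end{proposition}

\begin{proof}
The varieties $\cB(u_0,\dots,u_n,u')$ form a semi-simplicial variety which is proper over $\cM(u')$. By Lemma \ref{lem:contract} we may restrict it to $\cL(u')$ without changing any cohomology group. The fibre over $x\in\cL(u')$ consists of the chains of proper subspaces containing $I(x)$. By Lemma \ref{lem:core}, its realisation is a cone with vertex $I(x)$. Proper base change shows that the augmentation is an isomorphism in cohomology.

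As in Theorem \ref{thm:main}, purity makes the associated spectral sequence degenerate at its second page, so the augmented first page is exact. The proof of Lemma \ref{lem:reduce}, with the last face omitted, shows that this page is quasi-isomorphic to the stated sequence.
\end{proof}

Let $x\in\cM(u)$ be a representation on $U\oplus V_\infty$. Following \cite{N98}, factor $\nu_i$ as
\[
U_i\xrightarrow{\ \sigma_i\ }W_i\oplus\bigoplus_{\inn(h)=i}U_{\out(h)}\xrightarrow{\ \tau_i\ }U_i,\qquad \sigma_i=(b_i,B_{\bar h}),\quad\tau_i=(a_i,\varepsilon(h)B_h).
\]
Stability makes $\sigma_i$ injective, and $\im\tau_i=I(x)_i$. Put $r_i(x)=\dim\coker\tau_i$ and $E_i(x)=\ker\tau_i/\im\sigma_i$. Then
\begin{equation}\label{eqn:index}
\dim E_i(x)=n_i(u)+r_i(x),\qquad n_i(u)=w_i-2u_i+\sum_{\inn(h)=i}u_{\out(h)} .
\end{equation}
When $y$ and $\eta$ vanish, the relations for $\xi$ say that $\tau_i\xi_i=0$. By \eqref{eqn:translate}, the fibre of $\cW_u$ over $x$ is therefore $\bigoplus_i\Hom(D_i,E_i(x))$. For such a representation $z$, the subspace $N(z)$ meets $I(z)$ trivially, so it is the common kernel of all the arrows. Hence $z$ is stable exactly when every map $D_i\to E_i(x)$ is injective.

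Let $P(u,u')=\sum_m(-t)^m\dim H^m(\cB(u,u'))$, taken to be zero unless $0\le u\le u'$. Put $q=t^2$, and for $n\in\Z$ and $k\ge0$ put
\[
\qb nk=\prod_{s=1}^k\frac{1-q^{n-s+1}}{1-q^s}.
\]

\begin{theorem}\label{thm:recursion}
The polynomials $P(u,u')$ are determined by $P(0,0)=1$ and
\begin{align}
P(u,u+k)&=\sum_{0\le l\le k}P(u-l,u)\prod_{i}q^{\,l_i(n_i(u)-k_i+l_i)}\qb{n_i(u)}{k_i-l_i},\label{eqn:rec1}\\
P(u,u)&=\sum_{0<k\le u}(-1)^{|k|-1}q^{\sum_i\binom{k_i}{2}}P(u-k,u)\qquad(u\ne0).\label{eqn:rec2}
\end{align}
In particular $\cB(u,u')$ has no rational cohomology in odd degrees.
\end{theorem}

\begin{proof}
Equation \eqref{eqn:rec2} is the graded Euler characteristic of Proposition \ref{prop:rows}.

For \eqref{eqn:rec1} we count a correspondence from both of its ends (cf.\ \cite{N98,NY}). The preimages of $\cL(u)$ and $\cL(u')$ in $\cB(u,u')$ coincide, because $x$ and $x|_{U_0}$ have the same traces along closed paths. This common preimage is projective and has the same pure cohomology as $\cB(u,u')$, so its weight polynomial is $P(u,u')$.

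Let $m_u(r)$ be the weight polynomial of the locus in $\cL(u)$ where $r(x)=r$. Over this locus, $\cB(u-l,u)$ is a product of Grassmann bundles of $l_i$-dimensional quotients of $\coker\tau_i$. Likewise $\cB(u,u+k)$ is a product of Grassmann bundles of $k_i$-dimensional subspaces of $E_i(x)$. By \eqref{eqn:index},
\[
P(u-l,u)=\sum_rm_u(r)\prod_i\qb{r_i}{l_i},\qquad P(u,u+k)=\sum_rm_u(r)\prod_i\qb{n_i(u)+r_i}{k_i}.
\]
Now apply the $q$-Vandermonde identity $\qb{n+r}{k}=\sum_lq^{l(n-k+l)}\qb n{k-l}\qb rl$. It holds for all $n\in\Z$, since both sides are polynomials in $q^n$.

Given the $P(\,\cdot\,,u)$ for all $u<u'$, equation \eqref{eqn:rec1} gives $P(u,u')$ for $u<u'$, and then \eqref{eqn:rec2} gives $P(u',u')$. By induction only even powers of $t$ occur.
\end{proof}

\begin{example}
For the ADHM quiver with $w=1$, the variety $\cM(u)$ is the Hilbert scheme of $u$ points in $\C^2$ and $n(u)=1$. For $k\geq1$, equation \eqref{eqn:rec1} reads $P(u,u+k)=q^kP(u-k,u)+P(u-k+1,u)$. One finds $P(2,2)=1+q$, $P(2,3)=(1+q)^2$ and $P(1,3)=1$. Hence $P(3,3)=(1+q)^2-q=1+q+q^2$, as expected.
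\end{example}

\section{The failure of equivariant perfection}\label{sec:perfection}

\subsection{Long differentials}

\begin{theorem}\label{thm:long}
Let $s\ge1$ and take the graph $A_{2s+1}$ with
\[
w=(1,0,\dots,0,1),\qquad v=(2,\dots,2,1,2,\dots,2),
\]
where the entry $1$ of $v$ is at the middle vertex. Then $Z_j$ is disconnected for $s\le j<2s$, and the Morse spectral sequence has a nonzero differential $d_r$ with $r\ge s$.
\end{theorem}

\begin{proof}
By \cite[Thm.~10.2]{N98}, the variety $\cM(u)$ is nonempty exactly when $\sum w_i\omega_i-\sum u_i\alpha_i$ is a weight of the irreducible representation of highest weight $\sum w_i\omega_i$. Here $\omega_i$ and $\alpha_i$ are the fundamental weights and simple roots, and in our case the representation is the adjoint one. So $S_u\neq\emptyset$ exactly when $u=\theta+\gamma\le v$, where $\theta=(1,\dots,1)$ and $\gamma$ is a root or zero. Then $|v-u|$ is $2s$ minus the height of $\gamma$.

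For $j<2s$ the strata of $Z_j$ thus correspond to positive roots $\gamma$ supported entirely to the left or entirely to the right of the middle vertex. Those on the left form an open set, defined by the condition that $u_i=2$ for some $i\le s$. The same is true on the right. Both sets are empty for $j<s$ and nonempty for $s\le j<2s$.

The characteristic function of the left part of $Z_s$ is a class on the first page. It extends to $Z_{2s-1}$, so it survives to the page $E_s$. It does not extend to the connected space $Z$, so it supports a nonzero differential.
\end{proof}

\subsection{The graphs with a perfect stratification}

\begin{theorem}\label{thm:perfect}
\leavevmode
\begin{enumerate}
\item If every component of the graph has type $A_1$ or $A_2$, then the Morse stratification is perfect for all $v$ and $w$.
\item Otherwise there are oriented edges $h_1:i_1\to i_2$ and $h_2:i_2\to i_3$ with $h_2\neq\bar h_1$, where the vertices need not be distinct. If $v\ge2e_{i_1}+e_{i_2}+2e_{i_3}$ and $w\ge e_{i_1}+e_{i_3}$, then $H_G^*(Z)\to H_G^*(Z_{|v|-4})$ is not surjective.
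\end{enumerate}
\end{theorem}

\begin{proof}
(1) We claim that each locus in $\cL(u)$ where $r(x)$ is constant has compactly supported cohomology only in even degrees. By \eqref{eqn:index}, $\cW_u$ is a vector bundle over such a locus, so the claim implies that $H^*(\cW_u,\cW_u\setminus\cL(u))=H_c^*(\cW_u)$ is even. Then \eqref{eqn:slice} and the Serre spectral sequence show that every $\cH_u$ is even, and so all differentials vanish.

The loci are products over the components of the graph, and $A_1$ is the case $u_2=w_2=0$ of $A_2$. It is therefore enough to treat $A_2$. Write $B:U_1\to U_2$ and $\bar B:U_2\to U_1$. By Lemma \ref{lem:core}, $\cL(u)$ is given by $a=0$, $B\bar B=0$ and $\bar BB=0$. Stability says that $(b_1,b_2B)$ and $(b_1\bar B,b_2)$ embed $U_1$ and $U_2$ in the ungraded vector space $W_1\oplus W_2$. The maps $B$ and $\bar B$ then become the projections $p_2$ and $p_1$ onto the summands. Hence
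\[
\cL(u)=\{U_1,U_2\subset W_1\oplus W_2 : \dim U_i=u_i,\ p_2U_1\subset U_2,\ p_1U_2\subset U_1\}.
\]
Fixing $r(x)$ fixes the dimensions of $p_2U_1$ and $p_1U_2$. The resulting locus is a vector bundle over the product of the two flag varieties
\[
\{p_1U_2\subset U_1\cap W_1\subset W_1\}\times\{p_2U_1\subset U_2\cap W_2\subset W_2\},
\]
which proves the claim.

(2) The edges exist because some vertex has valency at least two, a loop counting twice. Put $X=Z_{|v|-4}$. We first find a torus action on $X$ with disconnected fixed set.

Let $T'$ be the torus with one factor $\C^*$ for each edge. Its character group is generated by elements $\chi_h$ subject to $\chi_{\bar h}=-\chi_h$. Write $\chi_1,\chi_2$ for $\chi_{h_1},\chi_{h_2}$, and grade $V$ and $W$ by characters as follows.
\begin{itemize}
\item In $V$, take independent subspaces of dimensions $2,1,2$ at $i_1,i_2,i_3$, with weights $0$, $\chi_1$ and $\chi_1+\chi_2$. Give a complement the weight $-3\chi_1$.
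\item In $W$, take independent lines at $i_1$ and $i_3$, with weights $0$ and $\chi_1+\chi_2$. Give a complement the weight $-\chi_1$.
\end{itemize}
Let $T'$ act on $Z$ through the grading of $W$ and by scaling $B_h$ with weight $-\chi_h$. This preserves the strata and commutes with $G$. The grading of $V$ is a homomorphism from $T'$ to a maximal torus $T_G\subset G$. Let $R\subset T=T_G\times T'$ be its graph.

A representation is fixed by $R$ exactly when $a$ and $b$ preserve weights and $B_h$ raises them by $\chi_h$. Such a representation vanishes on the two complements. What remains is a solution of the moment map equations for $A_3$, with dimension vector $(2,1,2)$ and framing $(1,0,1)$. The complement in $V$ has total dimension $|v|-5$ and lies in $N(z)$. So $X^R$ is the space $Z_1$ of Theorem \ref{thm:long} with $s=1$, and it is disconnected.

Now suppose that $H^*(BG)\to H_G^*(X)$ is surjective. Since
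\[
H_{T_G}^*(X)=H^*(BT_G)\otimes_{H^*(BG)}H_G^*(X),
\]
the same holds for $T_G$. The Leray--Hirsch theorem over $BT'$ then shows that $H^*(BT)\to H_T^*(X)$ is surjective. Let $\mathfrak p$ be the kernel of $H^*(BT)\to H^*(BR)$. The localisation theorem \cite{AB84} gives $H_T^*(X)_{\mathfrak p}\cong H_T^*(X^R)_{\mathfrak p}$. The left side is a quotient of a local ring. The right side is a product over the components of $X^R$, and each factor is nonzero, as one sees by restricting to a point and to $R$. This is a contradiction.
\end{proof}

\subsection{Torsion in the Morse groups}

For a graph without loops, the quiver varieties have torsion-free cohomology concentrated in even degrees \cite[Sec.~7]{N01}. On a smooth space the Thom isomorphism would pass this property on to the Morse groups. On $Z$ it fails completely.

\begin{theorem}\label{thm:torsion}
For every finite simplicial complex $K$ there is a Nakajima quiver without loops and a critical set whose integral Morse group contains a shift of $\widetilde H^*(K;\Z)$ as a direct summand.
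\end{theorem}

\begin{proof}
Let $K$ have vertices $1,\dots,n$. The graph has these vertices, and one more for each minimal subset $J\subset\{1,\dots,n\}$ which is not a face. Join $J$ to $i$ when $i\in J$. Put $w_i=1$ and $w_J=0$. Let $u$ be $1$ at every vertex, and let $v=u+d$ with $d=e_1+\dots+e_n$.

Let $T$ be the compact torus in $G_d$, and write $H_{T,c}^*$ for the reduced equivariant cohomology of the one-point compactification. Since $\cL(u)$ is compact, \eqref{eqn:slice} gives $\cH_u=H_{T,c}^*(\cW_u;\Z)$.

First we replace $\cW_u$ by a dual space, using the usual argument for the Fourier--Sato transform. On $\cL(u)$ consider the vector bundles
\[
\mathcal A=\bigoplus_{i=1}^n\Hom(D_i,\coker\sigma_i),\qquad \mathcal A'=\bigoplus_{i=1}^n\Hom(U_i,D_i),
\]
with the $T$-invariant pairing $\langle\phi,\xi\rangle=\sum\phi_i\tau_i\xi_i$. Its kernel in $\mathcal A$ is $\cW_u$, and its kernel in $\mathcal A'$ is
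\[
\cW'=\{(x,\phi):\phi_i\tau_i=0\text{ for all }i\}.
\]
Let $\Pi\subset\mathcal A\oplus\mathcal A'$ be the closed set where $\operatorname{Re}\langle\phi,\xi\rangle\ge0$. Over $\mathcal A\setminus\cW_u$ its fibres are closed half-spaces, which have no compactly supported cohomology. Over $\cW_u$ it is a complex vector bundle. Hence $H_{T,c}^*(\Pi)$ is a shift of $\cH_u$. By symmetry it is also a shift of $H_{T,c}^*(\cW')$.

Let $C\subset\mathbb R_{\ge0}^n$ be the set of vectors whose support is a face of $K$ or is empty, so that $H_c^m(C)=\widetilde H^{m-1}(K)$. Let $(x,\phi)\in\cW'$. If $\phi_i\neq0$ then every arrow into $i$ vanishes. On the other hand, stability requires a nonzero arrow out of each $J$. So the support of $\phi$ contains no $J$. After choosing Hermitian metrics, we obtain a proper $T$-invariant map
\[
\cW'\to C,\qquad(x,\phi)\mapsto(|\phi_1|,\dots,|\phi_n|).
\]

Now let $X$ be the space of pairs $(\beta,c)$ in which $c\in\mathbb R^n_{\ge0}$, each $\beta_J$ is a probability vector on $J$, and $c_i\beta_{J,i}=0$ whenever $i\in J$. Such a pair defines a point $x\in\cL(u)$ with $b_i=1$, with $\beta_{J,i}$ on the arrow $J\to i$, and with all other arrows zero. Taking $\phi_i$ to be the non-negative multiple of $b_i$ of length $c_i$ gives a proper map $X\to\cW'$.

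The composite $X\to C$ is the projection $(\beta,c)\mapsto c$. It is proper and its fibres are nonempty products of simplices, so it is an isomorphism on $H_c^*$. Thus the composite
\[
H_c^*(C;\Z)\to H_{T,c}^*(\cW';\Z)\to H_c^*(X;\Z)
\]
is an isomorphism, and $H_c^*(C;\Z)$ is a direct summand of the middle group.
\end{proof}

\end{document}
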